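\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{question}{Question}
\newtheorem*{assumption}{Assumption}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tracial $\CZ$-stability of almost elementary groupoids]{A short proof of tracial $\CZ$-stability for almost elementary \'etale groupoids}
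\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Wu proved that a minimal almost elementary \'etale groupoid with a compact infinite unit space has a simple and tracially $\CZ$-stable reduced $C^*$-algebra. We derive this theorem directly from the definition of almost elementariness. The proof uses no invariant measures, fiberwise amenability, groupoid strict comparison or nesting of castles. It treats the finite and the purely infinite case together, and it needs no countability assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the $C^*$-algebra of an \'etale groupoid comes from approximating the groupoid by finite equivalence relations. These approximations take the form of Rokhlin towers, and towers produce matrices. For the classification of $C^*$-algebras one wants matrices that are almost central and almost unital. Hirshberg and Orovitz \cite{HO} made this requirement precise as \emph{tracial $\CZ$-stability}, and showed that it implies absorption of the Jiang--Su algebra $\CZ$ for simple separable unital nuclear $C^*$-algebras.

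On the dynamical side, Matui \cite{Matui} introduced \emph{almost finiteness} for ample groupoids. Kerr \cite{Kerr} adapted it to actions of amenable groups on compact metrizable spaces and, building on \cite{CJKMST}, obtained $\CZ$-stable crossed products from free minimal almost finite actions. His argument rests on Ornstein--Weiss quasitilings, as does its extension to tiling groupoids in \cite{IWZ}. Ma and Wu \cite{MW} then defined \emph{almost elementariness}, which covers both almost finite and purely infinite examples, and proved that it implies tracial $\CZ$-stability. Recently Lu \cite{Lu} refined their conclusion to one about the inclusion $C(\CG^{(0)})\subseteq C_r^*(\CG)$, in the sense of \cite{LT}, and proved a converse for a class of amenable principal groupoids. Also in the amenable principal setting, Elliott and Niu \cite{EN} obtained $\CZ$-stability from the small boundary property and a comparison hypothesis.

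The proof in \cite{MW} draws on a substantial theory. The castles given by the definition are first improved by refinement and fortification, and two of them are then placed in a nested position. The resulting error is estimated in invariant measures. To convert that estimate into a subequivalence, Ma and Wu establish groupoid strict comparison \cite[Theorem~8.13]{MW}, with a separate argument for each side of a F{\o}lner--paradoxical dichotomy. None of this is visible in the hypothesis or in the conclusion, which suggests the following.

\begin{question}
Can tracial $\CZ$-stability be obtained from the castles in the definition, just as they are given?
\end{question}

We show that it can. Our setting is that of \cite{MW}, without $\sigma$-compactness.

\begin{assumption}
Throughout, $\CG$ is a minimal, locally compact, Hausdorff, \'etale groupoid whose unit space $X=\CG^{(0)}$ is compact and infinite.
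\end{assumption}

\begin{thmintro}[{Theorem~\ref{thm:main}; \cite[Theorem~13.11]{MW}}]\label{thm:intro}
If $\CG$ is almost elementary, then $C_r^*(\CG)$ is simple and tracially $\CZ$-stable.
\end{thmintro}

Like Ma and Wu, we build the required order zero map from two castles. The saving comes from two observations.

First, the castles need not be compatible with each other. After multiplication by an almost central function, the elements to be commuted with become matrices over $C(X)$, indexed by the levels of the first castle. We do not try to make their entries nearly constant. It is enough to find an order zero map on $M_n$ that almost commutes with these finitely many entries, and to repeat it down the diagonal. To find one, we color the levels of a second castle by the approximate values of the entries and sort levels of equal color into blocks of size $n$.

Second, the number of levels that the sorting leaves over in a tower has a bound that is known \emph{before} the second castle is chosen. We may therefore reserve that many disjoint open sets in advance, and use extendability to make the castle reach all of them. The arrows of the extended castle then carry the $j$-th leftover levels into the $j$-th reserved set. This replaces both the measure estimates and the comparison theorem.

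The remaining ingredients are not new. The use of two castles, the order zero maps attached to towers, and the lemmas on subequivalence come from \cite{MW}. Staircase cut-off functions and the division of tower data into $n$ equal parts appear there and, earlier, in \cite{CJKMST,Kerr}. Combining an almost central cut-off with a homogeneous subalgebra is close to Niu's approach to crossed products \cite[Section~4]{Niu}. We prove everything that we take from these sources. Apart from basic facts about groupoid $C^*$-algebras, the proof of Theorem~\ref{thm:intro} quotes only the standard perturbation lemma \eqref{eq:KR}.

Section~\ref{sec:prelim} fixes notation and records some elementary facts. Section~\ref{sec:castles} recalls castles and almost elementariness and constructs the cut-off function. Section~\ref{sec:sorting} contains the sorting argument. Theorem~\ref{thm:intro} and two corollaries are proved in Section~\ref{sec:main}.

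\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal groupoids}
Our reference for \'etale groupoids and their $C^*$-algebras is \cite{Sims}. The source and range maps $s,r$ are open, $X$ is clopen in $\CG$, and products of open (respectively, compact) subsets of $\CG$ are open (respectively, compact). For $S\subseteq\CG$ and $Y\subseteq X$, the product $SY$ consists of the arrows in $S$ with source in $Y$. We abbreviate $S\{x\}$ to $Sx$. A \emph{bisection} is a set on which $s$ and $r$ are injective. Minimality means that every orbit $r(\CG x)$ is dense.

\begin{lem}\label{lem:minimal}
Let $O\subseteq X$ be nonempty and open.
\begin{enumerate}
\item There is a compact $K\subseteq\CG$ such that $r(Kx)$ meets $O$ for every $x\in X$.
\item The set $O$ contains any finite number of pairwise disjoint nonempty open sets.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By minimality, the sources of the precompact open subsets of $r^{-1}(O)$ cover $X$. Finitely many of these subsets suffice. Let $K$ be the closure of their union.

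(ii) If a singleton $\{z\}$ were open, (i) would give $X=s(K\cap r^{-1}(z))$, which is finite because $r^{-1}(z)$ is closed and discrete. So the Hausdorff space $X$ has no isolated points, and the claim follows.
\end{proof}

\subsection{The reduced algebra}
We write $A=C_r^*(\CG)$ for the norm closure of $C_c(\CG)$ acting on $\ell^2(\CG)$ by left convolution. Restriction to $X$ extends to a faithful conditional expectation $E\colon A\to C(X)$. The functions in $C_c(\CG)$ that are supported in bisections span $C_c(\CG)$.

Any bounded function that vanishes off a bisection acts on $\ell^2(\CG)$ in the same way, and its operator norm is its supremum norm. In particular, the indicator $1_S$ of an open bisection $S$ is a partial isometry from $1_{s(S)}$ to $1_{r(S)}$, though it need not lie in $A$. For open $U\subseteq X$, let $A_U\subseteq A$ be the closure of $C_c(U\CG U)$, so that $b=1_Ub1_U$ for $b\in A_U$. If $U\subseteq s(S)$, then
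\begin{equation}\label{eq:transport}
A_U\longrightarrow A_{r(SU)},\qquad b\longmapsto 1_S\,b\,1_S^*,
\end{equation}
is a $*$-homomorphism. Indeed, it transports functions along the isomorphism $\gamma\mapsto S\gamma S^{-1}$ between the corresponding open subgroupoids.

A completely positive contractive (c.p.c.) map has \emph{order zero} if it preserves orthogonality of positive elements \cite{WZ}. A finite sum of c.p.c.\ order zero maps $M_n\to A_{U_j}$, with the $U_j$ pairwise disjoint, is a direct sum and hence again c.p.c.\ order zero.

For $a,b\in A_+$, one writes $b\precsim a$ if $b$ is a limit of elements $vav^*$ with $v\in A$. This relation is transitive, and by \cite[Lemma~2.2]{KR},
\begin{equation}\label{eq:KR}
a,b\in A_+,\quad \|a-b\|<\eps\quad\Longrightarrow\quad (b-\eps)_+\precsim a .
\end{equation}

\subsection{Subequivalence}
For compact $Y$, the following is \cite[Definition~7.1]{MW}. We allow arbitrary $Y$.

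\begin{defn}
For $Y\subseteq X$ and open $O\subseteq X$, write $Y\prec O$ if there is an open set $S\subseteq\CG$ such that $s$ is injective on $S$, $Y\subseteq r(S)$ and $s(S)\subseteq O$. We call $S$ a \emph{witness}.
\end{defn}

\begin{lem}\label{lem:sub}
The relation $\prec$ has the following properties.
\begin{enumerate}
\item If $Y\prec O$ and $O\prec O'$, then $Y\prec O'$.
\item If $Y_j\prec O_j$ and the $O_j$ are pairwise disjoint, then $\bigcup_jY_j\prec\bigcup_jO_j$.
\item Given nonempty open sets $O_1,\dots,O_N\subseteq X$, every $x\in X$ has an open neighborhood $P$ with $P\prec O_j$ for all $j$.
\item If $g,h\in C(X)_+$ and $\{g>0\}\prec\{h>0\}$, then $g\precsim h$ in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) take the product of the witnesses, and for (ii) their union. For (iii), minimality gives open bisections $S_j$ with $x\in r(S_j)$ and $s(S_j)\subseteq O_j$; put $P=\bigcap_jr(S_j)$.

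For (iv), let $S$ be a witness and let $\eps>0$. By compactness there is a nonnegative function $v\in C_c(S)$ with $\{g\ge\eps\}\subseteq r(\{v>0\})$. Since $SS^{-1}\subseteq X$, the element $vhv^*$ lies in $C(X)$. Its value at $x$ is $\sum_{r(\gamma)=x}v(\gamma)^2h(s(\gamma))$, which is positive on $\{g\ge\eps\}$. Hence $(g-\eps)_+=d\,vhv^*d$ for some $d\in C(X)_+$. Now let $\eps\to0$.
\end{proof}

\section{Castles and almost elementary groupoids}\label{sec:castles}

This section recalls the hypothesis of the main theorem from \cite[Definitions~3.7, 5.3 and~7.6]{MW} and draws its first consequences.

\begin{defn}
An \emph{open castle} is a finite family $\CalD$ of pairwise disjoint nonempty open subsets of $\CG$, called \emph{ladders}, such that
\begin{enumerate}
\item sources, ranges, inverses and nonempty products of ladders are ladders;
\item a ladder $D$ is determined by the pair $(s(D),r(D))$.
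\end{enumerate}
The ladders contained in $X$ are the \emph{levels}. We say that $D$ goes from the level $s(D)$ to the level $r(D)$.
\end{defn}

By (i), $\CH=\bigcup\CalD$ is an open subgroupoid whose unit space is the union of the levels. Also by (i), being joined by a ladder is an equivalence relation on levels. We call its classes \emph{towers}.

\begin{lem}\label{lem:castle}
Every ladder is a bisection. An arrow of $\CH$ whose source and range lie in the same level is a unit.
\end{lem}

\begin{proof}
The ladders $D^{-1}D$ and $s(D)$ intersect, so they coincide. Thus $D^{-1}D\subseteq X$ and likewise $DD^{-1}\subseteq X$, which says that $D$ is a bisection. If $\gamma\in D$ has source and range in the level $L$, then $s(D)=r(D)=L$, and so $D=L$.
\end{proof}

\begin{defn}\label{defn:AE}
The groupoid $\CG$ is \emph{almost elementary} if, for every compact $K\subseteq\CG$, nonempty open $O\subseteq X$ and finite open cover $\CV$ of $X$, there are nonempty open castles $\CC\subseteq\CalD$ such that
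\begin{enumerate}
\item $\CC$ is \emph{$K$-extendable} to $\CalD$, that is, $(K\cup K^{-1})C$ and $C(K\cup K^{-1})$ are contained in $\bigcup\CalD$ for all $C\in\CC$;
\item every level of $\CC$ lies in a member of $\CV$;
\item $X\setminus\bigcup\CC\prec O$.
\end{enumerate}
\end{defn}

\begin{notation}\label{not:AE}
In this situation we call $\CalD$ a \emph{castle for $(K,O,\CV)$}, write $\CH=\bigcup\CalD$, and call the levels of $\CC$ the \emph{inner levels}. Towers are always towers of $\CalD$. By (i),
\[
Kx\subseteq\CH\quad\text{whenever $x$ lies in an inner level.}
\]
We fix a witness $S$ for (iii) and call $Z=X\setminus r(S)$ the \emph{core}. It is compact, it is covered by the inner levels, and $X\setminus Z\prec O$.
\end{notation}

Extendability leaves room for a slowly varying cut-off function. The next lemma is a continuous form of the staircase in \cite[Lemma~13.9]{MW}.

\begin{lem}\label{lem:cutoff}
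Let $K=K^{-1}\supseteq X$ be compact, let $k\ge1$, and let $\CH$ be an open subgroupoid of $\CG$. If $Z\subseteq X$ is compact and $K^kZ\subseteq\CH$, then there is a continuous $e\colon X\to[0,1]$ such that $e=1$ on $Z$, $K\supp(e)\subseteq\CH$, and
\[
|e(r(\gamma))-e(s(\gamma))|\le 1/k\qquad(\gamma\in K).
\]
\end{lem}

\begin{proof}
The sets $Y_j=\{x\in X:K^jx\subseteq\CH\}=X\setminus s(K^j\setminus\CH)$ are open, and $Z\subseteq Y_k\subseteq\dots\subseteq Y_1$. If $\gamma\in KY_{j+1}$, then $\gamma\in\CH$ and $K^j\gamma\subseteq\CH$, so $K^jr(\gamma)=(K^j\gamma)\gamma^{-1}\subseteq\CH$. Thus $r(KY_{j+1})\subseteq Y_j$. By Urysohn's lemma we can choose $e_k,e_{k-1},\dots,e_1$ in turn, with $e_j\in C_c(Y_j)$ and $0\le e_j\le1$, such that $e_k=1$ on $Z$ and $e_j=1$ on $r(K\supp(e_{j+1}))$ for $j<k$.

The function $e=\frac1k\sum_je_j$ has the first two properties. For $\gamma\in K$ and $j<k$ we have $e_j(r(\gamma))\ge e_{j+1}(s(\gamma))$. Summing over $j$ gives $e(r(\gamma))\ge e(s(\gamma))-1/k$, and the same applies to $\gamma^{-1}$.
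\end{proof}

\section{Sorting the levels of a castle}\label{sec:sorting}

In this section we construct order zero maps that are subordinate to a given open cover and are jointly almost unital.

\begin{prop}\label{prop:sort}
Suppose that $\CG$ is almost elementary. Let $W_1,\dots,W_m$ be an open cover of $X$, let $P\subseteq X$ be nonempty and open, and let $n\ge1$. Then there are pairwise disjoint open sets $U_c\subseteq W_c$ and c.p.c.\ order zero maps $\varphi_c\colon M_n\to A_{U_c}$, for $1\le c\le m$, such that $\varphi_c(1)\in C_c(U_c)$ and the open set
\[
R=\{x\in X:\varphi_c(1)(x)<1\text{ for all }c\}
\]
satisfies $R\prec P$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:minimal}, choose pairwise disjoint nonempty open sets $P_0,\dots,P_{mn}\subseteq P$ and a compact set $K$ such that $r(Kx)$ meets $P_j$ for all $x\in X$ and all $j$. Let $\CalD$ be a castle for $(K,P_0,\{W_1,\dots,W_m\})$, with union $\CH$ and core $Z$.

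Give each inner level $L$ one \emph{color} $c$ such that $L\subseteq W_c$, and let $U_c$ be the union of the inner levels of color $c$. In each tower, sort the inner levels of each color into \emph{blocks} of $n$ levels, leaving fewer than $n$ of that color over. Number the leftover levels of each tower $1,2,\dots$; there are at most $mn$ of them. For $1\le j\le mn$, let $R_j$ be the union of all leftover levels with number $j$.

We claim that the open set $S=R_j\CH P_j$ witnesses $R_j\prec P_j$. If $x\in R_j$, then some $\gamma\in Kx\subseteq\CH$ has range in $P_j$, and $\gamma^{-1}\in S$. Thus $R_j\subseteq r(S)$. If $\alpha,\beta\in S$ have the same source, then $\alpha\beta^{-1}\in\CH$ joins two points of $R_j$. These points lie in the same tower, and $R_j$ contains at most one level of that tower. By Lemma~\ref{lem:castle}, $\alpha=\beta$. This proves the claim.

Now let $L_1,\dots,L_n$ be a block, and let $T_p$ be the ladder from $L_1$ to $L_p$. Each $Z\cap L_p$ is compact, since the levels form a disjoint open cover of $Z$. Choose $h\in C_c(L_1)$ with $0\le h\le1$ and $h=1$ on the compact set $\bigcup_ps(ZT_p)$. The partial isometries $1_{T_p}$ have initial projection $1_{L_1}$ and orthogonal ranges, so
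\[
M_n\longrightarrow A_{L_1\cup\dots\cup L_n},\qquad y\longmapsto\sum_{p,q}y_{pq}\,1_{T_p}\,h\,1_{T_q}^*,
\]
is the map $y\mapsto y\otimes h\in M_n\otimes C_0(L_1)$ followed by a $*$-homomorphism. It is therefore c.p.c.\ order zero. It sends $1$ to a function in $C_c(\bigcup_pL_p)$ that equals $1$ on $Z\cap\bigcup_pL_p$.

Let $\varphi_c$ be the sum of these maps over all blocks of color $c$. Then
\[
R\subseteq(X\setminus Z)\cup R_1\cup\dots\cup R_{mn}.
\]
Since $X\setminus Z\prec P_0$ and $R_j\prec P_j$, Lemma~\ref{lem:sub}(ii) gives $R\prec P$.
\end{proof}

\section{\texorpdfstring{Tracial $\CZ$-stability}{Tracial Z-stability}}\label{sec:main}

We now turn to the main theorem, beginning with the property to be verified.

\begin{defn}[{\cite[Definition~2.1]{HO}}]\label{defn:TZ}
A unital $C^*$-algebra $A\ne\mathbb C$ is \emph{tracially $\CZ$-stable} if, given a finite set $F\subseteq A$, $\eps>0$, a nonzero $a\in A_+$ and $n\ge1$, there is a c.p.c.\ order zero map $\psi\colon M_n\to A$ such that $1-\psi(1)\precsim a$ and $\|[\psi(y),f]\|<\eps$ for all $f\in F$ and all contractions $y\in M_n$.
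\end{defn}

The next lemma lets us take $a$ in $C(X)$. It is usually deduced from effectiveness; see \cite[Lemma~13.5]{MW} and its model \cite[Lemma~7.9]{Phillips}. The usual compression argument can be run directly with a castle.

\begin{lem}\label{lem:simple}
Suppose that $\CG$ is almost elementary. For every nonzero $a\in A_+$ there is a nonzero $g\in C(X)_+$ with $g\precsim a$. Consequently, $A$ is simple.
\end{lem}

\begin{proof}
Scale $a$ so that $\|E(a)\|=1$, and choose a self-adjoint $b\in C_c(\CG)$ with $\|a-b\|<1/4$. The open set $O=\{x\in X:b(x)>1/2\}$ is nonempty. Take $K_0$ for $O$ from Lemma~\ref{lem:minimal}(i), put $K_1=\supp(b)\cup X$, and let $\CH$ be the union of a castle for $(K_1K_0,X,\{X\})$.

Pick $\gamma\in K_0$ with source in an inner level and with range $x\in O$. Then $\gamma\in K_1\gamma\subseteq\CH$, so $K_1x\subseteq\CH$. By Lemma~\ref{lem:castle}, the compact set $Q=\supp(b)\setminus X$ contains no arrow from $x$ to $x$. As $(r,s)(Q)$ is closed in $X\times X$, there is an open neighborhood $W\subseteq O$ of $x$ with $WQW=\varnothing$. Choose $h\in C_c(W)$ with $0\le h\le1$ and $h(x)=1$. Then $hbh\in C(X)_+$ and $(hbh)(x)>1/2$. So $g=(hbh-1/4)_+$ is nonzero, and \eqref{eq:KR} gives $g\precsim hah\precsim a$.

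It follows that any nonzero closed ideal of $A$ contains a nonzero element of $C(X)_+$. By Lemma~\ref{lem:sub}(iii) and~(iv), it then contains a finite partition of unity on $X$, and hence contains $1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\CG$ be a minimal, locally compact, Hausdorff, \'etale groupoid whose unit space is compact and infinite. If $\CG$ is almost elementary, then $A=C_r^*(\CG)$ is simple and tracially $\CZ$-stable.
\end{thm}

\begin{proof}
The algebra $A$ is simple by Lemma~\ref{lem:simple}, and $A\ne\mathbb C$ since $X$ is infinite. Let $F,\eps,a,n$ be as in Definition~\ref{defn:TZ}. By density and linearity, we may assume that $F$ consists of contractions in $C_c(\CG)$, each supported in a bisection. By Lemma~\ref{lem:simple}, we may assume that $a\in C(X)_+$. Fix disjoint nonempty open sets $O_0,O\subseteq\{a>0\}$, an integer $k>2/\eps$, and a compact set $K=K^{-1}\supseteq X$ containing the supports of the elements of $F$.

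\smallskip\noindent
\emph{Step 1: matrix coefficients.}
Let $\CalD$ be a castle for $(K^k,O_0,\{X\})$, with union $\CH$ and core $Z$, and let $e$ be given by Lemma~\ref{lem:cutoff}. For $f\in F$, the function $[e,f](\gamma)=\big(e(r(\gamma))-e(s(\gamma))\big)f(\gamma)$ is supported in a bisection, so
\begin{equation}\label{eq:flat}
\|[e,f]\|\le1/k<\eps/2 .
\end{equation}
Since $\supp(e)K=(K\supp(e))^{-1}\subseteq\CH$, the finite set $F'=\{e\}\cup eF$ is contained in $C_c(\CH)$.

List all levels of $\CalD$ as $L_1,\dots,L_N$, and choose one \emph{base} level in each tower. Let $S_i$ be the ladder from the base of the tower of $L_i$ to $L_i$, and put $w_i=1_{S_i}$. The projections $w_iw_i^*=1_{L_i}$ are orthogonal, and their sum acts as a unit on $C_c(\CH)$. For $g\in C_c(\CH)$ put
\[
g_{ij}=w_i^*gw_j .
\]
If $L_i$ and $L_j$ lie in different towers, then $g_{ij}=0$. Otherwise $L_i\CH L_j$ is the ladder $S_iS_j^{-1}$, which is clopen in $\CH$, and $g_{ij}$ is the compactly supported continuous function $x\mapsto g(S_ixS_j^{-1})$ on the base $s(S_i)$. In either case $g_{ij}\in C(X)$. In particular, $e_{ij}=0$ for $i\ne j$, the function $e_{ii}$ vanishes off $s(S_i)$, and $e_{ii}(s(\gamma))=e(r(\gamma))$ for $\gamma\in S_i$.

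\smallskip\noindent
\emph{Step 2: the order zero map.}
Choose $\delta\in(0,1)$ with $6N^2\delta<\eps/2$. Cover $X$ by nonempty open sets $W_1,\dots,W_m$ on each of which every $g_{ij}$, for $g\in F'$, varies by at most $\delta$. Choose pairwise disjoint nonempty open sets $O_1,\dots,O_N\subseteq O$ and, by Lemma~\ref{lem:sub}(iii), a nonempty open $P$ with $P\prec O_i$ for $1\le i\le N$. Let $U_c$, $\varphi_c$ and $R\prec P$ be given by Proposition~\ref{prop:sort}.

Put $t_{ic}=\sup_{W_c}e_{ii}$ if $W_c\subseteq s(S_i)$, and $t_{ic}=0$ otherwise. In the second case $e_{ii}$ vanishes somewhere on $W_c$. So in both cases
\begin{equation}\label{eq:weights}
|e_{ii}-t_{ic}|\le\delta\quad\text{on }W_c .
\end{equation}
Define
\[
\psi(y)=\sum_{i=1}^N\sum_{c=1}^m t_{ic}\,w_i\varphi_c(y)w_i^*\qquad(y\in M_n).
\]
If $t_{ic}\ne0$, then $U_c\subseteq s(S_i)$, so by \eqref{eq:transport} the corresponding summand is a c.p.c.\ order zero map into $A_{r(S_iU_c)}$. The open sets $r(S_iU_c)$ are pairwise disjoint. Hence $\psi\colon M_n\to A$ is c.p.c.\ order zero.

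\smallskip\noindent
\emph{Step 3: commutators.}
Fix a contraction $y\in M_n$, and consider the operators
\[
b=\sum_c\varphi_c(y),\qquad B=\sum_iw_ibw_i^*
\]
on $\ell^2(\CG)$. Both are direct sums of contractions, hence contractions. With $U=\bigcup_cU_c$ we have $b=1_Ub1_U$. Multiplying $b$ on either side by a step function $\sum_c\lambda_c1_{U_c}$ gives $\sum_c\lambda_c\varphi_c(y)$. For $g\in F'$, each $g_{ij}$ is within $\delta$ of such a step function on $U$. Together with \eqref{eq:weights}, this yields
\[
\|[b,g_{ij}]\|\le2\delta,\qquad\Big\|e_{ii}b-\sum_ct_{ic}\varphi_c(y)\Big\|\le\delta .
\]
Since $[B,g]=\sum_{i,j}w_i[b,g_{ij}]w_j^*$ and $eB=\sum_iw_ie_{ii}bw_i^*$, we obtain
\[
\|[B,g]\|\le2N^2\delta\quad(g\in F'),\qquad\|\psi(y)-eB\|\le N\delta .
\]
For $f\in F$, the identity $[eB,f]=[e,B]f+[B,ef]+[e,f]B$ and \eqref{eq:flat} now give
\[
\|[\psi(y),f]\|\le2N\delta+4N^2\delta+1/k<\eps .
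\]

\smallskip\noindent
\emph{Step 4: the remainder.}
The element $\psi(1)$ is a positive contraction in $C(X)$, and
\[
\psi(1)(r(\gamma))=\sum_ct_{ic}\,\varphi_c(1)(s(\gamma))\qquad(\gamma\in S_i).
\]
Suppose that $\gamma\in S_i$, $r(\gamma)\in Z$ and $s(\gamma)\notin R$. Then $\varphi_c(1)(s(\gamma))=1$ for some $c$, and in particular $s(\gamma)\in W_c$. Since $e_{ii}(s(\gamma))=1$ and $\delta<1$, \eqref{eq:weights} shows that $t_{ic}\ne0$, so $t_{ic}=\sup_{W_c}e_{ii}=1$. Thus $\psi(1)(r(\gamma))=1$. As the levels $r(S_i)$ cover $Z$, we conclude that
\[
\{\psi(1)<1\}\subseteq(X\setminus Z)\cup\bigcup_{i=1}^Nr(S_iR).
\]
Here $X\setminus Z\prec O_0$, and $r(S_iR)\prec R\prec P\prec O_i$, the first relation being witnessed by $S_iR$. The sets $O_0,\dots,O_N$ are pairwise disjoint subsets of $\{a>0\}$. By Lemma~\ref{lem:sub}, we get $\{\psi(1)<1\}\prec\{a>0\}$ and hence $1-\psi(1)\precsim a$.
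\end{proof}

We end with two consequences, both due to Ma and Wu.

\begin{cor}
If $\CG$ is almost elementary, second countable and amenable, then $C_r^*(\CG)\cong C_r^*(\CG)\otimes\CZ$.
\end{cor}

\begin{proof}
The algebra is separable, and it is nuclear by amenability \cite{ADR}. A simple separable unital nuclear $C^*$-algebra that is tracially $\CZ$-stable is $\CZ$-stable \cite[Theorem~4.1]{HO}.
\end{proof}

An ample groupoid $\CG$ is \emph{almost finite} \cite[Definition~6.2]{Matui} if, for every compact $K$ and $\eps>0$, there is a compact open principal subgroupoid $\CH\supseteq X$ with $|K\CH x\setminus\CH x|<\eps|\CH x|$ for all $x\in X$. This case, too, can be reached without comparison.

\begin{cor}
If $\CG$ is ample and almost finite, then it is almost elementary, and so $C_r^*(\CG)$ is tracially $\CZ$-stable.
\end{cor}

\begin{proof}
Let $K,O,\CV$ be as in Definition~\ref{defn:AE}. Shrinking $O$ and enlarging $K$, we may assume that both are compact and open, that $K=K^{-1}$, and that every $r(Kx)$ meets $O$. Cover $K$ by $M$ bisections, take $\CH$ as above for $\eps=1/(M^2+M)$, and consider the clopen set $Y=s(K\setminus\CH)$.

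The map $s\colon\CH\to X$ is a finite covering and $\CH$ is principal. So each point has a clopen neighborhood $V$ such that $\CH V$ is a finite union of open bisections $T_p$ with source $V$ and with disjoint, arbitrarily small ranges. The sets $T_pT_q^{-1}$ form a castle with one tower. Cover $X$ by finitely many of the clopen $\CH$-invariant sets $r(\CH V)$, and remove the earlier ones from each $V$. This writes $\CH$ as the union of an open castle $\CalD$ whose levels refine $\CV$, $\{O,X\setminus O\}$ and $\{Y,X\setminus Y\}$.

Consider a tower with $d$ levels, of which $d_Y$ lie in $Y$ and $d_O$ lie in $O$, and let $x$ be a point in one of them. The levels correspond, via $r$, to the arrows $\gamma\in\CH x$. If $r(\gamma)\in Y$, then $K\gamma$ meets $K\CH x\setminus\CH x$. Otherwise $K\gamma$ meets $O\CH x$. Any arrow lies in at most $M$ of the sets $K\gamma$, so
\[
d_Y\le M\eps d=\frac{d}{M+1},\qquad d_O\ge\frac{d-d_Y}{M}\ge\frac{d}{M+1}.
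\]
Thus in every tower the levels in $Y$ can be matched with distinct levels in $O$, and the connecting ladders witness $Y\prec O$. The ladders of $\CalD$ between levels outside $Y$ form a castle $\CC$, which is nonempty since $d_Y<d$. The pair $\CC\subseteq\CalD$ satisfies Definition~\ref{defn:AE}.
\end{proof}

\begin{thebibliography}{CJK+18}

\bibitem[ADR00]{ADR}
C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem[CJK+18]{CJKMST}
C.~T. Conley, S.~C. Jackson, D.~Kerr, A.~S. Marks, B.~Seward and R.~D. Tucker-Drob, \emph{F{\o}lner tilings for actions of amenable groups}, Math. Ann. 371 (2018), 663--683.

\bibitem[EN26]{EN}
G.~A. Elliott and Z.~Niu, \emph{Uniform measure equivalence relations, hyperfiniteness, and Cartan pairs}, arXiv:2611.40364.

\bibitem[HO13]{HO}
I.~Hirshberg and J.~Orovitz, \emph{Tracially $\CZ$-absorbing $C^*$-algebras}, J. Funct. Anal. 265 (2013), 765--785.

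\bibitem[IWZ19]{IWZ}
L.~J. Ito, M.~F. Whittaker and J.~Zacharias, \emph{Classification of tiling $C^*$-algebras}, arXiv:1908.00770.

\bibitem[Ker20]{Kerr}
D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020), 3697--3745.

\bibitem[KR02]{KR}
E.~Kirchberg and M.~R{\o}rdam, \emph{Infinite non-simple $C^*$-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. 167 (2002), 195--264.

\bibitem[LT20]{LT}
H.-C. Liao and A.~Tikuisis, \emph{Almost finiteness, comparison, and tracial $\CZ$-stability}, arXiv:2001.10107.

\bibitem[Lu26]{Lu}
X.~Lu, \emph{Tracial $\CZ$-stability and almost elementariness of groupoids}, arXiv:2612.10141.

\bibitem[Mat12]{Matui}
H.~Matui, \emph{Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. Lond. Math. Soc. (3) 104 (2012), 27--56.

\bibitem[MW20]{MW}
X.~Ma and J.~Wu, \emph{Almost elementary \'etale groupoids}, arXiv:2011.01182. Numbering refers to the version with this title.

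\bibitem[Niu20]{Niu}
Z.~Niu, \emph{$\CZ$-stability of $\mathrm C(X)\rtimes\Gamma$}, arXiv:2008.03357.

\bibitem[Phi14]{Phillips}
N.~C. Phillips, \emph{Large subalgebras}, arXiv:1408.5546.

\bibitem[Sim20]{Sims}
A.~Sims, \emph{Hausdorff \'etale groupoids and their $C^*$-algebras}, in: Operator Algebras and Dynamics: Groupoids, Crossed Products, and Rokhlin Dimension, Birkh\"auser, 2020.

\bibitem[WZ09]{WZ}
W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. 2 (2009), 311--324.

\end{thebibliography}

\end{document}
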